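\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\mm}{{\mathbb M}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\Pf}{{\bf Proof. }}
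\newcommand{\bl}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf When are best analytic approximants of rational functions rational?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study best uniform approximation on the unit circle by analytic functions with values
in an arbitrary linear space $\cL$ of matrices. We prove that all rational matrix functions
have rational best approximants if and only if $\cL$ is a full block triangular space in
suitable bases. If it has $l$ steps, the degree grows by a factor of at most $l$, and this factor is sharp.
For every other $\cL$ and every $\eta>0$, there is a function $\bar zA_1+\bar z^2A_2$ with no best
approximant in the H\"older class of order $\eta$, and the distance is not semialgebraic.
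We also describe the variable linear constraints that admit a degree bound.
Finally, we show that for scalar functions in the polydisk rationality stops at two variables.
There is a solvable Carath\'eodory--Fej\'er problem in the tridisk that has no rational solution,
and no semialgebraic condition characterizes the solvable Nevanlinna--Pick problems there.
\end{abstract}

\maketitle

\section{\bf Introduction}

A rational function $\varphi$ without poles on the unit circle $\T$ has exactly one best uniform
approximant in the algebra $H^\be$ of bounded analytic functions in the unit disk $\dd$.
This approximant is again rational, its degree is at most $\deg\varphi$, and the distance from
$\varphi$ to $H^\be$ is a singular value of a finite matrix (see \cite{Pe}, Ch.~7). Thus an extremal
problem over an infinite-dimensional space has a finite-dimensional answer. Much of $H^\be$ control
theory rests on this fact, since the degree of a transfer function is the number of states
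needed to implement it.

The phenomenon persists for matrix functions. A rational matrix function $\Phi$ has a rational best
approximant \cite{G}, and its superoptimal approximant is rational as well \cite{PY}. The degree of the
latter was estimated in \cite{LHG} under an additional hypothesis. For nondegenerate $2\times2$
functions, Peller and Vasyunin \cite{PV} found the sharp bound $2\deg\Phi-3$.

Every estimate of this kind presupposes that a rational solution exists. The aim of this paper is
to find out exactly when it does. We leave the classical setting in two ways: by imposing linear
constraints on the approximant, and by increasing the number of variables.

Let $\cL$ be a linear subspace of the space $\mm_{m,n}$ of complex $m\times n$ matrices, which carries the
operator norm. For $\Phi\in L^\be(\mm_{m,n})$, put
$$
\delta_\cL(\Phi)=\inf\{\|\Phi-F\|_{L^\be}:~F\in H^\be(\cL)\}.
$$
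The infimum is attained by weak$^*$ compactness, and the minimizers are the
{\it best approximants of $\Phi$ in $H^\be(\cL)$}. Such problems arise in decentralized control, where
$\cL$ records which measurements are available to which controller \cite{RL}, and in design
with several objectives.

\medskip

{\bf Definition.} We call $\cL$ a {\it nest space with $l$ steps} if there are subspaces
$$
E_0\subsetneq E_1\subsetneq\dots\subsetneq E_l=\C^n\quad\mbox{and}\quad
\{0\}=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_l\subset\C^m
$$
such that
\begin{equation}
\label{nest}
\cL=\{X\in\mm_{m,n}:~XE_j\subset Y_j,~0\le j\le l\}.
\end{equation}

For example, $\mm_{m,n}$ has one step, and the space of upper triangular $n\times n$ matrices has $n$ steps.

Two results about constrained problems are closest to ours. Scherer \cite{S} solved the block triangular
$H^\be$ control problem by linear matrix inequalities. He showed that for $p$ blocks and a plant of degree
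$k$, almost optimal controllers of degree $pk$ exist (see also \cite{Ls}). Megretski \cite{M} constructed
decentralized model matching problems with rational data whose optimal solutions are not rational.
For spaces defined by prescribing zero entries these results already indicate the answer, because
such a space either is a nest space or has a $2\times2$ diagonal piece. This reasoning is not available for
a general subspace. For instance, all $2\times2$ compressions of the space of traceless $3\times3$
matrices are equal to $\mm_{2,2}$.

We prove in \S\,4 that for an {\it arbitrary} subspace $\cL$ the following properties are equivalent:
\begin{enumerate}
\item[(i)] $\cL$ is a nest space;
\item[(ii)] $\tr\big((B^*X)^2\big)=0$ for all $X\in\cL$ and $B\in\cL^\perp$;
\item[(iii)] every rational $\Phi$ has a rational best approximant in $H^\be(\cL)$;
\item[(iv)] for some $\eta\in(0,1)$, every function $\bar zA_1+\bar z^2A_2$, $A_1,A_2\in\mm_{m,n}$, has a best
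approximant in $H^\be(\cL)$ that belongs to the H\"older class $\Lambda_\eta$;
\item[(v)] $\delta_\cL(\bar zA_1+\bar z^2A_2)$ is a semialgebraic function of $(A_1,A_2)$.
\end{enumerate}
Here $\cL^\perp$ is the orthogonal complement with respect to $\tr B^*X$. So there is no middle ground.
Outside nest spaces, trigonometric polynomials of degree two lose every prescribed amount of H\"older
smoothness. Moreover, the distance cannot be given by any finite system of eigenvalue problems, Riccati equations
or linear matrix inequalities that depends algebraically on the data. This applies to the spaces of
symmetric, Toeplitz, scalar and traceless square matrices of any size greater than one.

For nest spaces, we show in \S\,3 that there is a best approximant $F$ with
$$
\deg F\le l\deg\Phi,
$$
and that equality can be forced for all values of $l$ and $\deg\Phi$. The upper bound is in substance
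Scherer's; we give a short proof in the form we need. The main work is the converse. We show that if $\cL$ is
not a nest space, then some section of the matrix ball parallel to $\cL$ has a corner of any prescribed
opening. We then show that a corner of a convex domain produces an interpolation problem all of whose
solutions are singular.

In \S\,5 the constraint may vary along the circle. We approximate by functions $\sum f_jM_j$, where
$f_j\in H^\be$ and the $M_j$ are given rational matrix functions that are independent at each point of $\T$.
A degree bound exists if and only if the $M_j(\z)$ span a nest space for each $\z\in\T$.

In \S\,6 we turn to scalar functions in the polydisk $\dd^d$. The Carath\'eodory--Fej\'er problem asks for a
function in the unit ball of $H^\be(\dd^d)$ with a given Taylor polynomial, and the Nevanlinna--Pick
problem prescribes finitely many values. For $d\le2$, solvability of either problem is expressed by a finite
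linear matrix inequality, and a solvable problem has a rational solution. For $d=2$ this is Agler's theorem
and its analog for Taylor coefficients (see \cite{AM}, Ch.~11, \cite{CW} and \cite{EPP}). For $d\ge3$, Agler's condition
is known to be sufficient but not necessary. As far as we know, it was not known whether another finite
criterion could replace it, or whether rational solutions always exist. We answer both questions in the negative.
For example, with $p=z_1z_2$ and $q=\frac12(z_1^2+z_2^2)$, the polynomial
\begin{equation}
\label{ex}
p^2-q^2+\tfrac i2\,pq+\tfrac1{\sqrt3}\,z_3q^2
\end{equation}
is the Taylor polynomial of degree $5$ of a function in the unit ball of $H^\be(\dd^3)$, but of no rational
function in that ball.

In two places we prove less than in (i)--(v). For variable constraints, and for Nevanlinna--Pick problems with
distinct nodes, we rule out degree bounds and semialgebraic criteria. We do not exhibit an individual problem of
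these two kinds without a rational solution.

The facts that we use about realizations, nest spaces, semialgebraic sets and extremal disks are gathered in \S\,2.

\section{\bf Preliminaries}

Unless stated otherwise, rational functions of one variable have no poles on $\T$.
For a square matrix $T$, we write $\re T=\frac12(T+T^*)$.

\medskip

{\bf 2.1. Degree and realizations.} The McMillan degree is subadditive for sums and products and is invariant
under M\"obius changes of variable. If $G$ is rational and regular at $0$, then $\deg G$ is the least size of the matrix $A$
in a realization
$$
G(z)=D+zC(I-zA)^{-1}B.
$$
In a realization of least size, the nonzero eigenvalues of $A$ are the reciprocals of the finite poles of $G$.
The degree also equals the rank of the block Hankel matrix of the Taylor coefficients of $G-G(0)$. Hence a locally uniform
limit in $\dd$ of analytic functions of degree at most $N$ is rational of degree at most $N$. See \cite{Pe}, Chs.~2 and 11.

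Suppose that $A$ has no eigenvalues on $\T$. The Kalman--Yakubovich--Popov lemma says that if
$\|G\|_{L^\be}<\gamma$, then there is a Hermitian form $S$ such that
\begin{equation}
\label{kyp}
S(As+Bu)+|Cs+Du|^2<S(s)+\gamma^2|u|^2,\qquad(s,u)\ne0.
\end{equation}
Minimality is not required; see \cite{R}, where the matrices are real. The complex case follows by passing to real and
imaginary parts and averaging $S(s)$ with $S(is)$. Conversely, \eqref{kyp} implies $\|G\|_{L^\be}\le\gamma$,
as one sees by substituting $s=\z(I-\z A)^{-1}Bu$, for which $As+Bu=\bar\z s$.

We call a matrix {\it stable} if its spectrum lies in $\dd$. By \eqref{kyp}, $S(As)<S(s)$ for $s\ne0$. Therefore
{\it $S$ is positive definite on an invariant subspace of $A$ if and only if $A$ is stable on that subspace}.
For one implication test on eigenvectors, and for the other iterate the inequality.

\medskip

{\bf 2.2. Nest spaces.} Any two finite increasing chains of subspaces define a nest space by \eqref{nest}, once redundant
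conditions are discarded. For subspaces $Y\subset\C^m$ and $Z\subset\C^n$, let $[Y,Z]$ be the span of the matrices
$yz^*$ with $y\in Y$, $z\in Z$. Passing to orthonormal bases adapted to the chains, we see that \eqref{nest} is the same as
\begin{equation}
\label{sum}
\cL=\sum_{j=1}^l[Y_j,Z_j],\qquad Z_j=E_{j-1}^\perp .
\end{equation}
Conversely, every such sum with increasing $Y_j$ and decreasing $Z_j$ is a nest space.

By \eqref{sum}, $B\in\cL^\perp$ if and only if $BZ_j\subset Y_j^\perp$ for all $j\ge1$. Hence $\cL$ and $\cL^\perp$ are
nest spaces simultaneously. In this case, for $X\in\cL$ and $B\in\cL^\perp$, the matrix $B^*X$ maps $E_j$ into $E_{j-1}$ and
$E_0$ to zero. Therefore {\it every product of $n+1$ matrices of the form $B^*X$ vanishes}.

\medskip

{\bf 2.3. Semialgebraic sets.} A set is {\it semialgebraic} if it is a finite Boolean combination of sets given by real polynomial
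inequalities, and a function is semialgebraic if its graph is. By the Tarski--Seidenberg theorem, every set defined from
semialgebraic sets by means of quantifiers over real variables is semialgebraic \cite{BCR}. In particular, suprema and upper limits
of semialgebraic families are semialgebraic. The functions $\arctan$ and $\arccos$ are not semialgebraic on any interval.

\medskip

{\bf 2.4. Extremal disks in convex domains.} For $v,w\in\C^N$, put $v\cdot w=\sum v_jw_j$. We use Lempert's theorem \cite{Le}
in the form due to Royden and Wong (see \cite{JP}, \S\,8.2).

{\it Let $\cD\subset\C^N$ be a bounded convex domain and let $x\ne y$ be points of $\cD$. There exist $r\in(0,1)$, an analytic map
$f:\dd\to\cD$ with $f(0)=x$ and $f(r)=y$, and a nonzero function $g\in H^1(\C^N)$ such that
\begin{equation}
\label{sup}
\re\,\bar\z\,\big(v-f(\z)\big)\cdot g(\z)\le0\quad\mbox{for almost all }\z\in\T\mbox{ and all }v\in\clos\cD .
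\end{equation}
Moreover, for each $v\in\cD$ the function $(v-f)\cdot g$ has exactly one zero $h(v)$ in $\dd$, and the map
$h:\cD\to\dd$ is analytic.} Note that $h(x)=0$ and $h(y)=r$.

Let $\rho$ be the hyperbolic distance in $\dd$, normalized by $\rho(0,r)=\log\frac{1+r}{1-r}$. The
{\it Carath\'eodory distance} $c(v,v')$ in $\cD$ is the supremum of $\rho(h(v),h(v'))$ over all analytic maps $h:\cD\to\dd$.
Analytic maps do not increase it, and in $\dd$ it equals $\rho$.

\section{\bf Upper Estimates}

In this section $\cL$ is a nest space with $l$ steps. We include weights because they will be needed in \S\,5.

\begin{thm}
\label{up}
Let $\Phi$ be a rational $m\times n$ function. Let $T_1$ and $T_2$ be square rational functions of class $H^\be$ that are
invertible at every point of $\T$. Then the infimum of $\|\Phi-T_1QT_2\|_{L^\be}$ over $Q\in H^\be(\cL)$ is attained at a
rational function $Q$ with
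$$
\deg Q\le lk,\qquad k=\deg\Phi+\deg T_1+\deg T_2 .
$$
\end{thm}

\Pf After an automorphism of $\dd$, we may assume that $\Phi$ is regular at $0$. Let $\gamma$ be greater than the infimum.
There is a polynomial $Q$ with coefficients in $\cL$ such that $\|\Phi-T_1QT_2\|_{L^\be}<\gamma$. Indeed, Fej\'er means $\sigma_N$ do
not increase the norm, and by continuity of the weights, $\sigma_N(T_1QT_2)-T_1\sigma_N(Q)T_2\to0$ uniformly for each bounded $Q$.

By \eqref{sum}, $Q=Q_1+\dots+Q_l$, where $Q_j$ takes values in $[Y_j,Z_j]$. Realize each $Q_j$, as a function with values in the
operators from $Z_j$ to $Y_j$, with a nilpotent state matrix, and take the direct sum of these realizations. We obtain a realization
$(\mathsf a,\mathsf b,\mathsf c,\mathsf d)$ of $Q$ on a space $\Xi$. The sums $\Xi_j$ of the first $j$ state spaces satisfy
$\Xi_0=\{0\}$, $\Xi_l=\Xi$ and
\begin{equation}
\label{flag}
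\mathsf a\Xi_j\subset\Xi_j,\quad\mathsf bE_j\subset\Xi_j,\quad\mathsf c\,\Xi_j\subset Y_j,\quad\mathsf dE_j\subset Y_j .
\end{equation}
Let $(A_i,B_i,C_i,D_i)$, $i=0,1,2$, be minimal realizations of $\Phi$, $T_1$, $T_2$. Then $\Phi-T_1QT_2$ is the transfer function
from $u$ to $y$ of the system
\begin{align*}
x_2^+&=A_2x_2+B_2u,& v&=C_2x_2+D_2u,\\
\xi^+&=\mathsf a\xi+\mathsf bv,& w&=\mathsf c\xi+\mathsf dv,\\
x_1^+&=A_1x_1+B_1w,&&\\
x_0^+&=A_0x_0+B_0u,& y&=C_0x_0+D_0u-C_1x_1-D_1w .
\end{align*}
Its state is $(x,\xi)$, where $x=(x_0,x_1,x_2)\in\C^k$. Its state matrix is block triangular with diagonal blocks
$A_2,\mathsf a,A_1,A_0$. Let $S$ be a form satisfying \eqref{kyp}. The subspace $\{x_0=0\}$ is invariant and the state matrix is
stable on it, so $S$ is positive definite there. We use $S(0,\xi)$ as the square of the norm on $\Xi$ and complete the square:
$$
S(x,\xi)=\|\xi-Rx\|^2+S_0(x),\qquad R:\C^k\to\Xi .
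$$
Let $P_j$ be the orthogonal projection onto $\Xi_j\ominus\Xi_{j-1}$, and let $P$ be the orthogonal projection onto
$$
\Xi'=P_1R\C^k\oplus\dots\oplus P_lR\C^k .
$$
Then $\dim\Xi'\le lk$, $P\Xi_j\subset\Xi_j$ and $PR=R$. The last identity gives
\begin{equation}
\label{dec}
S(x,P\xi)\le S(x,\xi).
\end{equation}

Replace the realization of $Q$ with $(P\mathsf a|\Xi',P\mathsf b,\mathsf c|\Xi',\mathsf d)$, and call the new transfer function
$Q_\gamma$. For $\xi\in\Xi'$, this leaves $x^+$ and $y$ unchanged and replaces $\xi^+$ with $P\xi^+$. By \eqref{dec}, the new system
satisfies \eqref{kyp} with the restriction of $S$. Since $S$ is positive definite on $\{x_0=0\}$, the diagonal block $P\mathsf a|\Xi'$
is stable. By \eqref{flag}, $Q_\gamma(z)E_j\subset Y_j$. Thus
$$
Q_\gamma\in H^\be(\cL),\qquad\deg Q_\gamma\le lk,\qquad\|\Phi-T_1Q_\gamma T_2\|_{L^\be}\le\gamma .
$$
As $\gamma$ decreases to the infimum, the functions $Q_\gamma$ stay bounded. Any weak$^*$ limit of them is a minimizer, and by
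\S\,2.1 its degree is at most $lk$. \bl

\begin{cor}
\label{cup}
Every rational $\Phi$ has a best approximant in $H^\be(\cL)$ of degree at most $l\deg\Phi$. The function
$\delta_\cL(\bar zA_1+\bar z^2A_2)$ is semialgebraic.
\end{cor}

\Pf For the first assertion take $T_1=I$ and $T_2=I$. It follows that there is $N$ with the following property.
For $\Phi=\bar zA_1+\bar z^2A_2$, the inequality $\delta_\cL(\Phi)\le\gamma$ holds if and only if
$\|\Phi-P/q\|\le\gamma$ on $\T$ for some polynomials $P$ and $q$ of degree at most $N$, where $P$ has coefficients in $\cL$ and
$q$ is scalar with no zeros in $\clos\dd$. It remains to apply \S\,2.3. \bl

The factor $l$ cannot be reduced.

\begin{thm}
\label{sharp}
Let $k,l\ge1$, and let $\cL$ be the space of strictly upper triangular matrices of size $l+1$. There is a function $\Phi$ of degree
$k$ that has a unique best approximant in $H^\be(\cL)$, and this approximant has degree $lk$.
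\end{thm}

\Pf Put $x_i=(i(i+1))^{-1/2}$ for $1\le i\le l$ and $x_{l+1}=(l+1)^{-1/2}$, so that $\sum_{i\ge j}x_i^2=1/j$. Let $M$ be the rank one
matrix with $M_{ij}=x_i$, and put $\Phi=z^kM$. Let $H$ be the Helmert matrix: $H_{ij}=x_i$ for $j\le i$, $H_{i,i+1}=-ix_i$, and all other
entries are zero. Its rows are orthonormal, and $M-H\in\cL$.

Let $\Psi\in M+\cL$, and let $h_j$ be the sum of the first $j$ basis vectors. Then $(\Psi h_j)_i=jx_i$ for $i\ge j$. The squares of these
coordinates add up to $j=|h_j|^2$. Hence $\|\Psi\|\ge1$. If $\|\Psi\|=1$, the other coordinates of $\Psi h_j$ vanish for every $j$, and this
determines $\Psi$. So $H$ is the only element of $M+\cL$ of norm at most $1$.

Applying this at almost every point of $\T$, we see that $z^k(M-H)$ is the only best approximant of $\Phi$. The entries of $M-H$ just above
the diagonal are nonzero, so $M-H$ has rank $l$ and the approximant has degree $lk$. \bl

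\section{\bf Counterexamples}

In this section we construct counterexamples for every subspace that is not a nest space. We first compress the subspace to a
manageable one, then find corners, and finally study the effect of a corner.

If $V:\C^r\to\C^n$ and $W:\C^r\to\C^m$ are isometries, we call $\cK=W^*\cL V\subset\mm_{r,r}$ a {\it compression} of $\cL$. We have
\begin{equation}
\label{perp}
\cK^\perp=\{C\in\mm_{r,r}:~WCV^*\in\cL^\perp\}.
\end{equation}
The alternative that starts the next proof is related to the description of nest bimodules in \cite{DL}, Proposition 2.3.

\begin{lem}
\label{comp}
If $\cL$ is not a nest space, then it has a compression $\cK\subset\mm_{r,r}$, $r\ge2$, with the following properties.

{\em(a)} There are invertible matrices $X\in\cK$ and $C\in\cK^\perp$ with $\tr\big((C^*X)^2\big)\ne0$.

{\em(b)} Either $r=2$ and $\dim\cK=1$, or the singular matrices of $\cK^\perp$ lie in a finite union of nest spaces
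$\sum_j[Y_j,Z_j]$ in which $\dim Y_j+\dim Z_j\le r$ for all $j$.
\end{lem}

\Pf The space $\cB=\cL^\perp$ is not a nest space. For $y\in\C^m$, consider the subspace $Z(y)=\{z\in\C^n:yz^*\in\cB\}$.

{\it Case 1: two of these subspaces are not comparable.} Choose $z_1\in Z(y_1)\setminus Z(y_2)$ and $z_2\in Z(y_2)\setminus Z(y_1)$.
Then $y_1,y_2$ are linearly independent, and so are $z_1,z_2$. Compress to their spans. The space $\cK^\perp$ contains $y_1z_1^*$ and
$y_2z_2^*$, but neither $y_1z_2^*$ nor $y_2z_1^*$. Hence the matrix $\{y_i^*Xz_j\}$ has zero diagonal for all $X\in\cK$, and both of its other
entries are nonzero for some $X\in\cK$. This $X$ and $C=y_1z_1^*+y_2z_2^*$ are invertible. The $2\times2$ matrix $C^*X$ is invertible and
traceless, which gives (a). The dimension of $\cK$ is $1$ or $2$. If it is $2$, then $\cK^\perp$ is spanned by $y_1z_1^*$ and $y_2z_2^*$, and its
singular elements are the multiples of these two matrices. This gives (b).

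{\it Case 2: the subspaces $Z(y)$ form a chain.} For a member $Z$ of this chain, the set $Y(Z)=\{y:Z(y)\supset Z\}$ is a subspace that grows as
$Z$ decreases. So $\cB_0=\sum_Z[Y(Z),Z]$ is a nest space. It lies in $\cB$ and contains all rank one elements of $\cB$. Since $\cB\ne\cB_0$, we can choose
$B\in\cB\setminus\cB_0$ of least rank $r$, and $r\ge2$. Let $W$ and $V$ be isometries onto $\Range B$ and $\Range B^*$. Put
$$
C=W^*BV,\qquad\cN=\{N\in\mm_{r,r}:~WNV^*\in\cB_0\}.
$$
Writing $\cB_0$ in the form \eqref{nest}, we see that $\cN$ is a nest space, say $\cN=\sum_j[Y_j,Z_j]$. By \eqref{perp} and the minimality of $r$,
every element of $\cK^\perp\setminus\cN$ is invertible. For each $C'\in\cK^\perp$, some matrix $C'-\lambda C$ is singular, and so
$\cK^\perp=\C C+\cN$.

For $y\in Y_j$ and $z\in Z_j$, the matrix $C+tyz^*$ is invertible for all $t\in\C$. Its determinant is $(1+tz^*C^{-1}y)\det C$. Hence
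$C^{-1}Y_j\perp Z_j$, and (b) follows. Moreover, each matrix in $C^{-1}\cN$ maps $C^{-1}Y_j$ into $C^{-1}Y_{j-1}$ and maps $\C^r$ into the largest of these
subspaces. Thus $C^{-1}\cN$ consists of strictly upper triangular matrices in a suitable basis. Let $D$ be diagonal in this basis, with nonzero real
entries whose sum is zero. Define $X$ by $X^*=DC^{-1}$. Then $\tr X^*C=0$ and $\tr X^*N=0$ for $N\in\cN$, so $X\in\cK$. Finally,
$\tr\big((X^*C)^2\big)=\tr D^2>0$, which gives (a). \bl

For $0\le\theta<\pi/2$, let $\cS_\theta$ be the closed cone of $r\times r$ matrices whose numerical range lies in
$\{0\}\cup\{w:|\arg w|\le\theta\}$. If $\theta>0$, every matrix can be written uniquely as
\begin{equation}
\label{P}
S=e^{-i\theta}P_1+e^{i\theta}P_2,\qquad P_1=P_1^*,\quad P_2=P_2^*,
\end{equation}
and $S\in\cS_\theta$ if and only if $P_1\ge0$ and $P_2\ge0$. It follows that $\Range S=\Range S^*$ for $S\in\cS_\theta$. It also follows that the
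numerical range of an invertible $S\in\cS_\theta$ is a compact subset of the open right half-plane.

Let $\cK$ be as in Lemma \ref{comp}. For a unitary $r\times r$ matrix $U$, put
$$
\vt(U)=\inf\{\theta:~U^*\cK^\perp\cap\cS_\theta\ne\{0\}\},
$$
with $\vt(U)=\pi/2$ if there is no such $\theta$. By compactness, $\vt$ is lower semicontinuous, and the infimum is attained when $\vt(U)<\pi/2$.
For $0<\theta<\pi/2$, we have the dual description
\begin{equation}
\label{dual}
\theta<\vt(U)\quad\Longleftrightarrow\quad\re(e^{\pm i\theta}U^*X)>0~\mbox{ for some }X\in\cK\mbox{ and both signs}.
\end{equation}
Indeed, for $S$ of the form \eqref{P},
$$
\re\tr S^*T=\tr P_1\re(e^{i\theta}T)+\tr P_2\re(e^{-i\theta}T),
$$
and the two real parts on the right can be arbitrary Hermitian matrices. So $\cS_\theta$ is the dual of the open cone
$\{T:\re(e^{\pm i\theta}T)>0\}$, and \eqref{dual} follows from the Hahn--Banach theorem.

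\begin{lem}
\label{all}
The function $\vt$ takes every value in $(0,\pi/2)$.
\end{lem}

\Pf Suppose first that $r=2$ and $\cK=\C X$. By the singular value decomposition, for each $\phi\in(0,\pi/2)$ there is $U$ such that $U^*X$ is normal
and its eigenvalues have arguments $\pm\phi$. By \eqref{dual}, $\vt(U)=\pi/2-\phi$.

Consider now the second possibility in Lemma \ref{comp}(b). Let $\cG$ be the set of unitary $U$ such that $UZ_j\cap Y_j=\{0\}$ for each of the finitely many
pairs $Y_j,Z_j$ that occur there. Since $\dim Y_j+\dim Z_j\le r$, the subspaces of dimension $\dim Z_j$ that meet $Y_j$ nontrivially form a proper complex
subvariety of the Grassmannian. The map $U\mapsto UZ_j$ is a submersion. So the complement of $\cG$ is a finite union of submanifolds of real codimension at
least two, and $\cG$ is dense and connected.

We claim that if $U\in\cG$, $N\in\cK^\perp\setminus\{0\}$ and $U^*N\in\cS_\theta$, then $N$ is invertible. Otherwise $N$ lies in one of the spaces
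$\sum_j[Y_j,Z_j]$. Let $j$ be the least index with $\Range N\cap Y_j\ne\{0\}$. Then $NZ_j^\perp\subset\Range N\cap Y_{j-1}=\{0\}$, and so
$\Range N^*\subset Z_j$. Since $U^*N$ and its adjoint have the same range, $\Range N=U\Range N^*\subset UZ_j$. This contradicts $U\in\cG$.

If the infimum defining $\vt(U)$ is attained at an invertible matrix, then $\vt$ is upper semicontinuous at $U$, because the numerical range depends continuously
on the matrix. Therefore $\vt$ is continuous on $\cG$. By Lemma \ref{comp}(a), there are unitary $U_0,U_1$ and matrices $C\in\cK^\perp$, $X\in\cK$ with
$U_0^*C>0$ and $U_1^*X>0$. Then $\vt(U_0)=0$ and $\vt$ is upper semicontinuous at $U_0$. By \eqref{dual}, $\vt(U_1)=\pi/2$, and $\vt$ is lower semicontinuous at
$U_1$. Hence $\vt(\cG)$ is an interval with endpoints $0$ and $\pi/2$. \bl

Let $V$ and $W$ be the isometries that define $\cK$. For a unitary $U$, put
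$$
A_U=WUV^*,\qquad\cD_U=\{X\in\cL:~\|A_U-X\|<1\}.
$$
The next lemma says that $\cD_U$ has a corner of opening $2\vt(U)$ at the origin.

\begin{lem}
\label{corner}
Suppose that $0<\vt(U)<\pi/2$.

{\em(a)} Some linear functional $\ell$ on $\cL$ maps $\cD_U$ into $\{w\ne0:|\arg w|<\vt(U)\}$.

{\em(b)} For $0<\theta<\vt(U)$, there is $X_0\in\cL$ with the following property. If $K$ is a compact subset of $\{w\ne0:|\arg w|\le\theta\}$, then
$\ve KX_0\subset\cD_U$ for all small $\ve>0$.

In particular, $\cD_U$ is a bounded convex domain in $\cL$ and $0\in\partial\cD_U$.
\end{lem}

\Pf For $X\in\cL$, put $T(X)=U^*W^*XV$.

(a) If $X\in\cD_U$, then $\|I-T(X)\|<1$, and so $\re T(X)>0$. Let $\theta=\vt(U)$, and write a nonzero $S\in U^*\cK^\perp\cap\cS_\theta$ in the form \eqref{P}.
Neither $P_1$ nor $P_2$ is zero, since otherwise $\vt(U)=0$. As $\tr S^*T(X)=0$, we can define
$$
\ell(X)=-ie^{i\theta}\tr P_1T(X)=ie^{-i\theta}\tr P_2T(X).
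$$
On $\cD_U$ both traces have positive real part. So $\ell(X)$ lies in the intersection of the half-planes $\theta-\pi<\arg w<\theta$ and
$-\theta<\arg w<\pi-\theta$.

(b) By \eqref{dual}, there is $X_0\in\cL$ with $\re(e^{\pm i\theta}T(X_0))>0$. Then $\re T(X)\ge c_1I$ for all $X\in KX_0$, with some $c_1>0$.
Write a unit vector as $v=Vv_1+v_2$, where $v_2\perp\Range V$. Uniformly in $v$ and $X\in KX_0$,
\begin{align*}
|(A_U-\ve X)v|^2&\le(1-2c_1\ve)|v_1|^2+c_2\ve|v_1||v_2|+c_2\ve^2\\
&\le(1-c_1\ve)|v_1|^2+c_3\ve|v_2|^2+c_2\ve^2 .
\end{align*}
This is less than $1$ for small $\ve$. \bl

We now show that a corner forces singular solutions, in an arbitrary convex domain. Individual irregular extremal disks in convex domains are well known
(see, e.g., \cite{Bh}). What we need is that {\it all} solutions of one problem be irregular. The choice of the indices $n$ below is borrowed from Karlsson's
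work on nonexpanding maps \cite{K}, and the constancy of $f'\cdot g$ goes back to Lempert \cite{Le}.

\begin{thm}
\label{sing}
Let $\cD\subset\C^N$ be a bounded convex domain with $0\in\partial\cD$. Suppose that a linear functional $\ell$ maps $\cD$ into the sector
$\{w\ne0:|\arg w|<\sigma\pi/2\}$, and let $\sigma<\eta<1$. Then for each $x\in\cD$ there is $\xi\in\C^N$ such that the set
$$
\cF=\{f:\dd\to\clos\cD~\mbox{ analytic}:~f(0)=x,~f'(0)=\xi\}
$$
is nonempty, every $f\in\cF$ takes values in $\partial\cD$ almost everywhere on $\T$, and no $f\in\cF$ belongs to $\Lambda_\eta$.
\end{thm}

\Pf Fix $\beta$ with $1/\eta<\beta<1/\sigma$. Put $u=\dist(x,\partial\cD)$ and $x_j=e^{-j}x$. By convexity, $e^{-j}\cD\subset\cD$, so
$\dist(x_j,\partial\cD)\ge ue^{-j}$. Put $a_n=c(x,x_n)$. The function $\ell^{1/\sigma}$ maps $\cD$ into the right half-plane, where the hyperbolic distance
between $w$ and $w'$ is at least $\big|\log|w/w'|\big|$. Hence $a_n\ge n/\sigma$ and $a_n-\beta n\to\be$. So there are infinitely many $n$ such that
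\begin{equation}
\label{rec}
a_{n-j}\le a_n-\beta j,\qquad0\le j\le n .
\end{equation}

For such $n$, let $r_n,f_n,g_n,h_n$ be given by \S\,2.4 for the points $x$ and $x_n$, with $\|g_n\|_{H^1}=1$. Then $a_n\le\rho(0,r_n)$. For $j\le n$,
$$
\rho(h_n(x_j),r_n)\le c(x_j,x_n)\le a_{n-j},
$$
where the second inequality holds because $v\mapsto e^{-j}v$ maps $\cD$ into itself. By \eqref{rec},
$$
\beta j\le\rho(0,h_n(x_j))\le a_j .
$$
Passing to a subsequence, we may assume that $f_n\to f_*$ and $g_n\to g$ locally uniformly, and that $h_n(x_j)\to w_j\in\dd$ for every $j$. Then
$\|g\|_{H^1}\le1$ and
\begin{equation}
\label{wj}
1-|w_j|\le2e^{-\beta j},\qquad\big(x_j-f_*(w_j)\big)\cdot g(w_j)=0 .
\end{equation}
Put $\xi=f_*'(0)$, so that $f_*\in\cF$. By \eqref{sup}, $\re\,\bar\z(f_n(\z)-x)\cdot g_n(\z)\ge u|g_n(\z)|$. Integrating over $\T$ and letting $n\to\be$, we obtain
\begin{equation}
\label{nz}
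\re\,\xi\cdot g(0)\ge u .
\end{equation}

For $\psi\in H^1$, the function $(\psi(z)-\psi(0))/z+\overline{\psi(0)}z$ belongs to $H^1$, and its real part on $\T$ is $\re\bar\z\psi(\z)$. Therefore
$\re\bar\z\psi\le0$ almost everywhere on $\T$ if and only if
\begin{equation}
\label{int}
\re\frac{\psi(z)}z\le(1-|z|^2)\re\frac{\psi(0)}z,\qquad0<|z|<1 .
\end{equation}
Condition \eqref{int} is preserved under locally uniform limits. So it holds for $\psi=(v-f_*)\cdot g$ and all $v\in\clos\cD$, and the pair $f_*,g$ satisfies
\eqref{sup}. Apply \eqref{int} with $z=w_j$, $j\ge1$, and $v=x_j+y$, where $|y|=ue^{-j}$. By \eqref{wj}, $\psi(w_j)=y\cdot g(w_j)$. Maximizing over $y$ gives
$$
ue^{-j}|g(w_j)|\le2(1-|w_j|)\operatorname{diam}\cD .
$$
Together with the first relation in \eqref{wj}, this yields
\begin{equation}
\label{small}
|g(w_j)|\le\operatorname{const}\,(1-|w_j|)^{1-1/\beta}.
\end{equation}

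Now let $f$ be any element of $\cF$. The function $(f-f_*)\cdot g/z$ belongs to $H^1$ and vanishes at $0$. By \eqref{sup}, its real part on $\T$ is nonpositive,
and hence zero. Thus the pair $f,g$ also satisfies \eqref{sup}. By \eqref{nz}, $g\ne0$ almost everywhere on $\T$, so $f(\z)\in\partial\cD$ almost everywhere.

For real $t$, the function $(f(e^{it}z)-f(z))\cdot g(z)/z$ belongs to $H^1$. By \eqref{sup}, its real part is nonpositive on $\T$, and so in $\dd$. It vanishes for
$t=0$. Differentiating at $t=0$, we find that $f'\cdot g$ is real in $\dd$. Hence it is the constant $\xi\cdot g(0)$. By \eqref{nz} and \eqref{small},
$$
|f'(w_j)|\ge\operatorname{const}\,(1-|w_j|)^{1/\beta-1}
$$
with a positive constant. For $f\in\Lambda_\eta$ we would have $|f'(w)|=O\big((1-|w|)^{\eta-1}\big)$. This is impossible, since $\eta>1/\beta$ and $|w_j|\to1$. \bl

\begin{thm}
\label{bad}
Suppose that $\cL$ is not a nest space.

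{\em(a)} For each $\eta\in(0,1)$, there is a function $\bar zA_1+\bar z^2A_2$ none of whose best approximants in $H^\be(\cL)$ belongs to $\Lambda_\eta$.

{\em(b)} The function $\delta_\cL(\bar zA_1+\bar z^2A_2)$ is not semialgebraic.
\end{thm}

\Pf For $x,\xi\in\cL$ and $F\in H^\be(\cL)$, we have
\begin{equation}
\label{tr}
\big\|\bar z^2(A_U-x-z\xi)-F\big\|_{L^\be}=\|A_U-f\|_{L^\be},\qquad f=x+z\xi+z^2F .
\end{equation}

(a) By Lemma \ref{all}, choose $U$ with $0<\vt(U)<\eta\pi/2$. By Lemma \ref{corner}, Theorem \ref{sing} applies to $\cD_U$. Take $x$ and $\xi$ from that theorem and put
$\Phi=\bar z^2(A_U-x-z\xi)$. The norm in \eqref{tr} is at most $1$ exactly when $f\in\cF$, and in that case it equals $1$. So $F$ is a best approximant of $\Phi$ if and only if
$f\in\cF$. Then $f\notin\Lambda_\eta$, and hence $F\notin\Lambda_\eta$.

(b) For $U$ with $0<\vt(U)<\pi/2$, put
$$
\tau(U)=\sup\big\{t\ge0:~\delta_\cL\big(\bar z^2(A_U-x-tzx)\big)<1\mbox{ for some }x\in\cL\big\}.
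$$
We claim that $\tau(U)=4\vt(U)/\pi$. If $t$ is admissible, then by \eqref{tr} there is an analytic map $f:\dd\to\cD_U$ with $f'(0)=tf(0)$. The function
$h=(\ell\circ f)^{\pi/(2\vt(U))}$ has positive real part, so $|h'(0)|\le2|h(0)|$. This means that $t\le4\vt(U)/\pi$. Conversely, let $0<\theta<\vt(U)$ and $0<s<1$.
By Lemma \ref{corner}(b), for small $\ve$ the function
$$
f(z)=\ve\Big(\frac{1+sz}{1-sz}\Big)^{2\theta/\pi}X_0
$$
maps $\clos\dd$ into $\cD_U$. It satisfies $f'(0)=(4s\theta/\pi)f(0)$, which proves the claim.

The function $\tan\vt(U)$ is semialgebraic, since it is the infimum of the numbers $s>0$ for which some nonzero $S\in U^*\cK^\perp$ satisfies
$|\im v^*Sv|\le s\re v^*Sv$ for all $v$. If (b) were false, $\tau$ would be semialgebraic as well. By Lemma \ref{all}, the pairs $(\tan\vt(U),\tau(U))$ fill the graph of
$\frac4\pi\arctan$ on $(0,\be)$. This contradicts \S\,2.3. \bl

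\begin{thm}
\label{main}
For every subspace $\cL$ of $\mm_{m,n}$, properties {\em(i)--(v)} of \S\,1 are equivalent.
\end{thm}

\Pf By \S\,2.2, (i) implies (ii). If (i) fails, take $X$ and $C$ from Lemma \ref{comp}(a), and write $X=W^*X'V$ with $X'\in\cL$. Then $B=WCV^*\in\cL^\perp$ and
$\tr\big((B^*X')^2\big)=\tr\big((C^*X)^2\big)\ne0$, so (ii) fails. By Corollary \ref{cup}, (i) implies (iii) and (v). Clearly, (iii) implies (iv).
By Theorem \ref{bad}, each of (iv) and (v) implies (i). \bl

\section{\bf Variable Constraints}

Let $M_1,\dots,M_\nu$ be rational $m\times n$ functions whose values are linearly independent at every $\z\in\T$. Denote the span of these values by $\cL_\z$, and put
$$
\cM=\Big\{\sum f_jM_j:~f_j\in H^\be\Big\},\qquad\delta_\cM(\Phi)=\dist_{L^\be}(\Phi,\cM).
$$
The norm of $\sum f_jM_j$ is equivalent to $\max\|f_j\|_{L^\be}$, so best approximants in $\cM$ exist.

\begin{thm}
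\label{var}
The following are equivalent:

{\em(a)} $\cL_\z$ is a nest space for every $\z\in\T$;

{\em(b)} for every $k$ there is $N(k)$ such that each rational $\Phi$ of degree at most $k$ has a best approximant in $\cM$ of degree at most $N(k)$;

{\em(c)} for every $k$, $\delta_\cM(P/q)$ is a semialgebraic function of the coefficients of a matrix polynomial $P$ and a scalar polynomial $q$ of degree at most $k$,
where $q$ has no zeros on $\T$.

If they hold, one can take $N(k)=lk+c$, where $l\le\min\{m,n\}$ and $c$ depend only on $\cM$.
\end{thm}

\Pf (a)$\Rightarrow$(b). Let $\kk$ be the field of all rational functions, and let $\cL$ be the span of the $M_j$ over $\kk$. Let $\cL^\circ$ be the space of $n\times m$ matrices
$B$ over $\kk$ with $\tr BX=0$ for all $X\in\cL$. For $B\in\cL^\circ$, we have $B(\z)^*\in\cL_\z^\perp$ at all but finitely many $\z\in\T$. By \S\,2.2, every product of $n+1$
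matrices $BX$, with $B\in\cL^\circ$ and $X\in\cL$, is zero.

Put $E^0=\kk^n$, let $Y^i$ be the span of $\cL E^i$, and let $E^{i+1}$ be the span of $\cL^\circ Y^i$. Both chains decrease, and $E^{n+1}=\{0\}$. Suppose that a matrix $X$ over $\kk$
maps $E^i$ into $Y^i$ for all $i$. Then $BX$ is nilpotent for every $B\in\cL^\circ$, so $\tr BX=0$ and $X\in\cL$. Thus $\cL=\{X:XE^i\subset Y^i\mbox{ for all }i\}$.

The ring $\cR$ of rational functions without poles on $\T$ is a principal ideal domain. The successive quotients of the modules $E^i\cap\cR^n$ are torsion free, and hence free. So
$\cR^n$ has a basis adapted to the chain $E^i$. Likewise, $\cR^m$ has a basis adapted to the chain $Y^i$. Therefore $\cL$ is spanned over $\kk$ by $T_1\cL'T_2$, where $\cL'\subset\mm_{m,n}$
is a constant nest space with $l\le\min\{m,n\}$ steps, and $T_1,T_2$ are invertible over $\cR$.

Let $X_1,\dots,X_\nu$ be a basis of $\cL'$. The bases $\{M_j\}$ and $\{T_1X_jT_2\}$ of $\cL$ are both independent at every point of $\T$. So the transition matrix and its inverse have
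entries in $\cR$. Multiplying $T_1$ and $T_2$ by finite Blaschke products, we can arrange that they belong to $H^\be$ and that
$$
b\cM\subset T_1H^\be(\cL')T_2\subset\cM
$$
for some finite Blaschke product $b$. Hence a best approximant of $\Phi$ has the form $F_0+T_1QT_2$, where $Q\in H^\be(\cL')$ and $F_0=\sum p_jM_j$ with polynomials $p_j$ of degree less than
$\deg b$. The degree of $F_0$ is bounded independently of $\Phi$. Theorem \ref{up}, applied to $\Phi-F_0$, gives (b) with $N(k)=lk+c$.

(b)$\Rightarrow$(c). By Cramer's rule, a bound on the degree of $\sum f_jM_j$ gives a bound on the degrees of the $f_j$. We can now argue as in Corollary \ref{cup}.

(c)$\Rightarrow$(a). After a rotation, it suffices to consider $\z=1$. For $s>0$ and $0<t<1$, put
$$
e_s=\frac{1+z}{1+s+z},\qquad b_t=\frac{z+t}{1+tz},\qquad\Phi_{s,t}=(e_s\Phi)\circ b_t^{-1},
$$
where $\Phi=\bar zA_1+\bar z^2A_2$. By conformal invariance,
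\begin{equation}
\label{blow}
\delta_\cM(\Phi_{s,t})=\min_{f_j\in H^\be}\Big\|e_s\Phi-\sum f_j\,(M_j\circ b_t)\Big\|_{L^\be}.
\end{equation}
As $t\to1$, the functions $M_j\circ b_t$ tend to $M_j(1)$ boundedly on $\T$, and uniformly outside any neighborhood of $-1$. Also $|e_s|\le1$ and $e_s(-1)=0$. Let $\sum f_jM_j(1)$ be a best
approximant of $\Phi$ in $H^\be(\cL_1)$. Using the coefficients $e_sf_j$ in \eqref{blow}, we obtain
$\limsup_{t\to1}\delta_\cM(\Phi_{s,t})\le\delta_{\cL_1}(\Phi)$.

On the other hand, the minimizers in \eqref{blow} are uniformly bounded, and $e_s\to1$ almost everywhere as $s\to0$. Passing to weak$^*$ limits, we see that the lower limit of \eqref{blow} as
$s\to0$ and $t\to1$ is at least $\delta_{\cL_1}(\Phi)$. Therefore
$$
\delta_{\cL_1}(\Phi)=\lim_{s\to0}\,\limsup_{t\to1}\,\delta_\cM(\Phi_{s,t}).
$$
By (c), the right-hand side is a semialgebraic function of $(A_1,A_2)$. By Theorem \ref{main}, $\cL_1$ is a nest space. \bl

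{\bf Remark.} At each stage of the construction of the superoptimal approximant in \cite{PY} and \cite{PV}, the remaining corrections form a module $\Xi H^\be\Theta^{\rm t}$ with inner $\Xi$ and $\Theta$.
For rational data, this is the case $l=1$ of Theorem \ref{var}.

\section{\bf Several Variables}

In this section we find a corner in a scalar problem with no constraints at all. Let $d\ge3$, and let $\cI$ be the set of functions in $H^\be(\dd^d)$ whose Taylor series have no terms of degree
at most $5$. For a polynomial $P$ of degree at most $5$, a {\it solution} of the Carath\'eodory--Fej\'er problem is a function $f\in P+\cI$ with $\|f\|_{H^\be}\le1$. If $\dist(P,\cI)=1$, the
solutions are the errors of the best approximants of $P$ in $\cI$.

Put $p=z_1z_2$ and $q=\frac12(z_1^2+z_2^2)$. On $\T^2$ we have $|p|=1$, and $x=q/p$ takes exactly the values in $[-1,1]$.

\begin{lem}
\label{lens}
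Let $0<\beta<1$ and $h\in\C$. Then $|1+i\beta x-(1-h)x^2|\le1$ for all $x\in[-1,1]$ if and only if $|h+i\beta|\le1$ and $|h-i\beta|\le1$.
\end{lem}

\Pf With $k=1-h$, we have
$$
|1+i\beta x-kx^2|^2-1=x^2\big(\beta^2-2\re k-2\beta x\im k+|k|^2x^2\big).
$$
The second factor is a convex function of $x$. So it is nonpositive on $[-1,1]$ if and only if it is nonpositive at $x=\pm1$. \bl

Let $\beta=\cos\theta$, where $0<\theta<\pi/2$, and put $\sigma=2\theta/\pi$. The lens $\Omega=\{h:|h\pm i\beta|<1\}$ has vertices $\pm\sin\theta$ and angles $2\theta$. The function
$$
\chi(w)=\sin\theta\,\frac{(1+w)^\sigma-(1-w)^\sigma}{(1+w)^\sigma+(1-w)^\sigma}
$$
maps $\dd$ conformally onto $\Omega$, with $\chi(0)=0$ and $\chi'(0)=\sigma\sin\theta$.

\begin{thm}
\label{tri}
Let $d\ge3$, $0<\theta<\pi/2$, $c\ge0$, and
$$
P=p^2-q^2+i\cos\theta\,pq+c\,z_3q^2 .
$$
The Carath\'eodory--Fej\'er problem for $P$ is solvable if and only if
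\begin{equation}
\label{thr}
c\le\frac{2\theta}\pi\sin\theta .
\end{equation}
If equality holds, then $\dist(P,\cI)=1$, no solution is rational, and no solution belongs to $\Lambda_\eta$ with $\eta>2\theta/\pi$. If in addition $\theta/\pi$ is irrational, then no
solution is algebraic.
\end{thm}

\Pf Suppose that \eqref{thr} holds. Put $h(w)=\chi(cw/\chi'(0))$ and
$$
f=p^2+i\beta pq-(1-h(z_3))q^2 .
$$
Then $f-P=(h(z_3)-cz_3)q^2\in\cI$. By Lemma \ref{lens}, $|f|\le1$ for $(z_1,z_2)\in\T^2$ and $z_3\in\dd$, and hence in $\dd^d$.

Conversely, let $f$ be a solution. Set the variables after $z_3$ equal to zero, and put
$$
g(z_1,z_2,w)=\frac1{4\pi}\int_0^{2\pi}\big(f(e^{it}z_1,e^{it}z_2,w)+f(e^{it}z_2,e^{it}z_1,w)\big)e^{-4it}\,dt .
$$
Then $|g|\le\|f\|_{H^\be}$. For fixed $w$, $g$ is a symmetric form of degree four in $z_1,z_2$. Such forms are spanned by $p^2$, $pq$ and $q^2$. Thus
$g=g_0(w)p^2+g_1(w)pq+g_2(w)q^2$, where the $g_j$ are analytic in $\dd$,
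$$
g_0(0)=1,\quad g_1(0)=i\beta,\quad g_2(0)=-1,\quad g_2'(0)=c,
$$
and
$$
|g_0(w)+g_1(w)x+g_2(w)x^2|\le\|f\|_{H^\be}\le1,\qquad-1\le x\le1 .
$$
Taking $x=0$, we see that $\|f\|_{H^\be}=1$, and by the maximum principle $g_0\equiv1$. For each $w$, the modulus on the left therefore has a maximum at the interior point $x=0$. This gives
$\re g_1\equiv0$, and so $g_1\equiv i\beta$. By Lemma \ref{lens}, the function $h=1+g_2$ maps $\dd$ into $\clos\Omega$. Since $h(0)=0$, it maps $\dd$ into $\Omega$. The Schwarz lemma now
gives \eqref{thr}, and in the case of equality it gives $h=\chi$.

The function $g_2$ is a constant linear combination of partial derivatives of $f$, restricted to the $z_3$-axis. So it is rational if $f$ is rational, and algebraic if $f$ is algebraic.
Since $g_2(w)=4g(1,0,w)$, it belongs to $\Lambda_\eta$ if $f$ does. But $\chi(1)-\chi(w)$ is comparable to $(1-w)^\sigma$ as $w\to1$, and $0<\sigma<1$. So $\chi$ is neither rational nor in
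$\Lambda_\eta$ for $\eta>\sigma$. It is algebraic only if $\sigma$ is rational. \bl

For $\theta=\pi/3$ we obtain the polynomial \eqref{ex}. Finally, we pass to interpolation at distinct nodes.

\begin{cor}
\label{pick}
Let $d\ge3$. The set of polynomials of degree at most $5$ for which the Carath\'eodory--Fej\'er problem in $\dd^d$ is solvable is not semialgebraic. Neither is the set of solvable
Nevanlinna--Pick data
$$
(\lambda_1,\dots,\lambda_{56},w_1,\dots,w_{56})\in(\dd^d)^{56}\times\C^{56}
$$
with distinct nodes $\lambda_j$. In particular, there is no $N$ such that all these solvable data have rational solutions with numerator and denominator of degree at most $N$.
\end{cor}

\Pf By Theorem \ref{tri}, the first set has a planar section that, for $0<\beta<1$ and $c\ge0$, is described by $c\le\frac2\pi\sqrt{1-\beta^2}\arccos\beta$. So it is not semialgebraic.

For the second assertion we may take $d=3$, by placing the nodes in $\dd^3\times\{0\}$. Let $\Gamma$ be the set of the $56$ triples of nonnegative integers with sum at most $5$. A polynomial
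of degree at most $5$ is determined by its values on $\Gamma$, and these values can be arbitrary. Hence if such a polynomial is $O(t^6)$ on $t\Gamma$, its coefficients are $O(t)$ as $t\to0$.

We claim that the Carath\'eodory--Fej\'er problem for $P$ is solvable if and only if for every $\ve>0$ and all sufficiently small $t>0$, some function of norm at most $1+\ve$ agrees with $P$ on
$t\Gamma$. Indeed, a solution $f$ differs from $P$ by $O(t^6)$ on $t\Gamma$, and this can be corrected by a polynomial of norm $O(t)$. Conversely, the Taylor polynomials of the interpolating
functions differ from $P$ by $O(t^6)$ on $t\Gamma$. So they converge to $P$, and a normal family argument produces a solution.

If the set of solvable Nevanlinna--Pick data were semialgebraic, this claim and \S\,2.3 would make the first set semialgebraic. The last assertion follows, because the existence of a rational
solution of bounded degree is a semialgebraic condition. \bl

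\end{document}
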